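# Galton–Watson trees conditioned on a general tree parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** A critical Galton–Watson tree conditioned on its number of vertices with out-degree in a given set is known to converge to the Brownian or stable tree. We prove the same for any integer-valued parameter with positive drift that is additive across one fixed pattern, under an optimal moment condition. This covers local pattern counts, signed and unbounded degree weights, and the matching, independence and domination numbers. We also find the asymptotic probability of the conditioning event, and we show that, apart from a vanishing fraction of its vertices, the tree is close in total variation to a size-conditioned tree.

## 1. Introduction

### 1.1 Setting

Let $\xi$ be a law on $\{0,1,2,\dots\}$ with mean $1$ and $\xi(1)<1$, in the domain of attraction of a stable law of index $\alpha\in(1,2]$. This includes finite variance. A *tree* is a finite rooted plane tree with out-degrees in the support of $\xi$. We write $|t|$ for the number of vertices of $t$, $t_v$ for the subtree rooted at $v$, and $\bullet$ for the one-vertex tree. Let $T$ be a $\xi$-Galton–Watson tree and let $T_N$ be $T$ conditioned on $|T|=N$. We always take $N$ with $\mathbb P(|T|=N)>0$.

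Let $\varphi$ be the generating function of $\xi$, and define $\psi$ and $b$ by
$$\psi(u)=\varphi(1-u)-1+u,\qquad \psi(1/b(x))=\min(1/x,\xi(0)).$$
We use the following standard facts (see [BGT, Ch. 8]).

- The assumption on $\xi$ means that $\psi$ is regularly varying at $0$ with index $\alpha$. Thus $b$ is regularly varying with index $1/\alpha$. For finite variance $\sigma^2$, we have $b(N)\sim\sigma\sqrt{N/2}$.
- The centred sum of $N$ independent $\xi$-variables, divided by $b(N)$, converges in law to $Z$, where $\mathbb E e^{-\lambda Z}=e^{\lambda^\alpha}$.
- The density $g_\tau$ of $\tau^{1/\alpha}Z$ is positive, bounded and continuous, and $g_1(0)=1/|\Gamma(-1/\alpha)|$.

Convexity of $\psi$ gives $b(\lambda x)\le\lambda b(x)$ for $\lambda\ge1$.

List the vertices $v_0,v_1,\dots$ of $t$ in depth-first order. For $i<|t|$, let $H_i$ be the height of $v_i$ and let $W_i=\sum_{l<i}(\deg v_l-1)$. Set $H_i=W_i=0$ for $i\ge|t|$, and put
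$$\mathcal C_N(t)=\Big(\frac{W_{\lfloor Nu\rfloor}}{b(N)},\ \frac{b(N)}{N}H_{\lfloor Nu\rfloor}\Big)_{u\ge0}.$$

### 1.2 Previous results

By the theorems of Aldous [A] and Duquesne [D], in the joint form of [K, Theorem 8.1],
$$\mathcal C_N(T_N)\Rightarrow (X^{\rm exc},H^{\rm exc})\tag{1}$$
in the Skorokhod topology. Here $X^{\rm exc}$ is the normalised stable excursion and $H^{\rm exc}$ is its continuous height process, which codes the stable tree $\mathcal T_\alpha$. Both tend to $0$ at time $1$ and are extended by $0$.

(The statement in [K] assumes that the support of $\xi$ has gcd $1$. Otherwise $\xi(1)=0$, and one applies it to $(\xi+\delta_1)/2$, conditioning on $N$ non-unary vertices. That tree is $T_N$ with an independent geometric string of unary vertices, of mean length $1$, inserted before each vertex. This asymptotically doubles heights and times, so (1) follows.)

For other conditionings, the best results I know are these.

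- Rizzolo [R] conditioned on the number $\#_AT$ of vertices with out-degree in a set $A$. For finite variance he proved convergence to the Brownian tree in the Gromov–Hausdorff–Prokhorov (GHP) topology.
- Kortchemski [K] obtained convergence of the coding functions, including the stable case when $A$ is finite or cofinite. Thévenin [T] removed this restriction on $A$.
- Addario-Berry, Beltran, Stufler and Thévenin [ABST] obtained the Brownian limit for trees with finitely many types, conditioned on a nonnegative linear combination of the type counts. They assume exponential moments. Under that assumption, some statistics of a one-type tree can be encoded in their framework.
- Abraham, Bouaziz and Delmas [ABD] found the local limit of $T$ conditioned on its number of protected nodes.

### 1.3 New results

A *context* $\mathsf C$ is a tree with a distinguished leaf, called the *hole*. We write $\mathsf C[s]$ for the tree obtained by replacing the hole by the tree $s$.

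**Definition.** An integer-valued function $F$ on trees *splits* if there is a context $\mathsf C$ such that, for every tree $s$,
$$G(s):=F(\mathsf D[\mathsf C[s]])-F(\mathsf D[\mathsf C[\bullet]])\tag{2}$$
does not depend on the context $\mathsf D$. We let $d$ be the gcd of the values of $G$.

The *toll* of $F$ is $f(t)=F(t)-\sum_iF(t_i)$, where the $t_i$ are the subtrees at the children of the root. Thus $F(t)=\sum_v f(t_v)$. Let $T_n^F$ be $T$ conditioned on $F(T)=n$.

**Theorem 1.** Suppose that $F$ splits, that $|F(t)|=O(|t|^\gamma)$ for some $\gamma\ge1$, and that
$$\sum_k k^\rho\,\xi(k)<\infty,\qquad\text{where }\rho=\max\Big(\gamma,\ \frac{3\gamma}2-1\Big).\tag{3}$$
Then $f(T)$ is integrable. Assume that $m:=\mathbb Ef(T)>0$; this is automatic if $F\ge0$ and $G\not\equiv0$.

**(a)** The limits $w(r)=\lim_N\mathbb P(F(T_N)\equiv r \bmod d)$ exist, and
$$\mathbb P(F(T)=n)=\frac{d\,w(n)+o(1)}{|\Gamma(-1/\alpha)|\;n\,b(n/m)}.$$

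Now let $n\to\infty$ through values with $w(n)>0$, and let $N\sim n/m$. Let $T_N^*$ be $T_N$ conditioned on $F(T_N)\equiv n \bmod d$. In particular $T_N^*=T_N$ when $d=1$.

**(b)** We have $|T_n^F|/N\to1$ in probability. For each $\theta\in(0,1)$, the total variation distance between the laws of the first $\lfloor\theta N\rfloor$ terms of $(\deg v_i,W_i,H_i)_{i<|t|}$ in $T_n^F$ and in $T_N^*$ tends to $0$. The same holds for the last $\lfloor\theta N\rfloor$ terms.

**(c)** We have $\mathcal C_N(T_n^F)\Rightarrow(X^{\rm exc},H^{\rm exc})$.

**(d)** We have $\frac{b(N)}N\,T_n^F\Rightarrow\mathcal T_\alpha$ in the rooted GHP topology, with the uniform measure on vertices. If $f\ge0$, this also holds with the measure giving mass $f(t_v)/n$ to $v$.

For finite variance, (d) reads
$$\frac1{\sqrt n}\,T_n^F\Rightarrow\frac{2}{\sigma\sqrt m}\,\mathcal T_{\mathbf e},$$
where $\mathcal T_{\mathbf e}$ is coded by the standard Brownian excursion. Condition (3) is vacuous for $\gamma=1$. For $\gamma=2$ it is just finite variance.

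**Examples.**

1. *Degree sets.* Let $F=\#_A$ with $\xi(A)>0$. Then $m=\xi(A)$ and $G(s)=F(s)-F(\bullet)$. Hence $F$ is constant modulo $d$ and $T_N^*=T_N$. This recovers the scaling limits of [R], [K] and [T], with no aperiodicity assumption.

2. *Local statistics.* If $f(t)$ depends only on the first $R$ generations of $t$, then $F$ splits at any context whose hole has height greater than $R$. Bounded tolls of either sign have $\gamma=1$; examples are the numbers of protected nodes and of fringe subtrees of a given shape. The parameter $\sum_v(\deg v)^2$ has $\gamma=2$. For the number of subgraphs isomorphic to a fixed tree with $e$ edges, one can take $\gamma=e$.

3. *Non-local parameters.* Fix $p\ge2$ with $\xi(p)>0$. Let $\mathsf C$ consist of a root $u$ whose children are the hole and $p-1$ leaves.
   - Some maximum matching matches $u$ to one of these leaves. So the matching number splits, and $G(s)$ is the matching number of $s$.
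   - Some minimum dominating set contains $u$. So the domination number splits, and $G(s)$ is the least size of a subset of $s$ dominating its non-root vertices.
   - The independence number is the size minus the matching number, so it splits too.

   In the first two cases $G=1$ on a star. In the third, $G$ takes the coprime values $p-1$ and $p^2$ on the complete $p$-ary trees of heights $1$ and $2$. So for all three parameters Theorem 1 holds with $d=1$, for every $\xi$ in our setting.

Neither hypothesis on $F$ can simply be dropped, and the exponent in (3) is optimal.

**Theorem 2.**

**(i)** For every $\xi$ of finite variance there is a parameter with toll in $\{1,2\}$ for which, along odd $n$, the trees $T_n^F/\sqrt n$ do not converge to a multiple of the Brownian tree.

**(ii)** Let $\gamma>2$ and $\rho'<3\gamma/2-1$, and let $F(t)=\sum_v\lfloor(\deg v)^\gamma\rfloor$. There is a critical $\xi$ with finite variance, finite $\rho'$-th moment, $d=1$ and $0<m<\infty$, such that $T_n^F/\sqrt n$ converges to a single point along a subsequence.

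For $\gamma\le2$, condition (3) is exactly the condition that $m<\infty$ for this last $F$.

### 1.4 Method and credits

We cut $T$ into i.i.d. blocks at the occurrences of $\mathsf C$ and apply a two-dimensional renewal theorem. Condition (2) is a tree analogue of the quasi-additivity of Kropf and Wagner [KW] for digit expansions. Reductions to an auxiliary Galton–Watson tree appear in [R], and for multitype trees in [M], [ABST] and [BS]. For multivariate renewal theorems see [B]; we prove a smoothed version that needs only a first moment in the drift direction. The use of absolute continuity and time reversal follows [LG] and [K].

Below, $c$ and $C$ denote positive constants that may change from line to line.

## 2. Blocks

We start with a standard estimate. Let $N_s(\ell)$ be the number of $i<\ell$ with $T_{v_i}=s$.

**Lemma 3.** For every tree $s$ and every $\eta>0$ there is $c>0$ such that
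$$\mathbb P\big(|T|\ge\ell,\ |N_s(\ell)-\ell\,\mathbb P(T=s)|>\eta\ell\big)\le2e^{-c\ell}.$$

*Proof.* Realise the depth-first degree sequence of $T$ as an initial segment of an i.i.d. sequence with law $\xi$. On $\{|T|\ge\ell\}$, $N_s(\ell)$ counts the positions $i<\ell$ at which the degree sequence of $s$ begins. In the i.i.d. sequence this count has mean $\ell\,\mathbb P(T=s)$. It depends on at most $\ell+|s|$ variables, and each can change it by at most $|s|$. Apply the bounded differences inequality. ∎

### 2.1 Removing overlaps

Say that $\mathsf C$ *occurs* at $v\in t$ if $t_v=\mathsf C[s]$ for some $s$. The root of this $s$ is called a *gate*. The vertices of $t_v$ outside $s$ form the *body* of the occurrence. Whether $\mathsf C$ occurs at $v$ is decided by the degrees of the vertices in the positions of the body.

Suppose that $F$ splits at $\mathsf C_0$, and fix $p\ge2$ with $\xi(p)>0$. Let $\mathsf C[s]$ be the tree whose root carries, in order, $\mathsf C_0[s]$, $\mathsf C_0[\bullet]$ and $p-2$ leaves. Then $F$ splits at $\mathsf C$ with the same $G$. We use this context from now on.

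In $\mathsf C[s]$, the context $\mathsf C$ does not occur at any non-root vertex $v$ of the body. Indeed, if $v$ is not an ancestor of the hole, its subtree is too small. If it is an ancestor, at most one of its children carries $|\mathsf C_0[\bullet]|$ or more vertices, whereas an occurrence needs two such children.

So distinct occurrences in a tree have disjoint bodies. Now let $x$ be a gate. The body of an occurrence rooted outside $t_x$ cannot meet $t_x$, since it would then contain both $x$ and its parent, and the parent lies in the body that produces $x$. Therefore replacing $t_x$ by another tree does not change the occurrences rooted outside $t_x$.

### 2.2 The decomposition

A *block* is a tree all of whose gates are leaves. For a block $\beta$, let $Y(\beta)$ be its number of gates. This is also its number of fringe subtrees equal to $\mathsf C[\bullet]$.

A gate is *minimal* if no strict ancestor of it is a gate. Let $\beta(t)$ be obtained from $t$ by replacing the subtrees $s_1,s_2,\dots$ at its minimal gates by leaves. By §2.1, the map $t\mapsto(\beta(t);s_1,s_2,\dots)$ is a bijection from trees to pairs consisting of a block $\beta$ and a list of $Y(\beta)$ trees. Moreover,
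$$\mathbb P(T=t)=\pi(\beta(t))\prod_j\mathbb P(T=s_j),\qquad \pi(\beta):=\mathbb P(T=\beta)\,\xi(0)^{-Y(\beta)}.\tag{4}$$
So $\pi$ is the law of $\beta(T)$, and given $\beta(T)$ the $s_j$ are independent copies of $T$. Applying (2) one gate at a time, to $t$ and to $\mathsf C[t]$, gives
$$F(t)=F(\beta(t))+\sum_jG(s_j),\qquad G(t)=G(\beta(t))+\sum_jG(s_j).\tag{5}$$

By iteration, $T$ is a Galton–Watson tree of independent blocks of law $\pi$. List them in depth-first order as $B_0,\dots,B_{\mathcal K}$. For $i\ge1$, the root of $B_i$ is the $i$-th gate of $T$, and
$$F(T)=F(B_0)+\sum_{i=1}^{\mathcal K}G(B_i).\tag{6}$$
By (5), $d$ is also the gcd of the values of $G$ on blocks. By (6), $F(T)\equiv F(B_0)\bmod d$.

Let $\beta$ have law $\pi$, and put $Y=Y(\beta)$ and $V=G(\beta)$. Let $q>0$ be the probability that $\mathsf C$ occurs at the root of $T$. Define $\varphi_Y,\psi_Y$ from the law of $Y$ as $\varphi,\psi$ were defined from $\xi$.

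**Lemma 4.**

1. $\mathbb EY=1$, and $\psi_Y(u)\sim\psi(u)/q$ as $u\downarrow0$.
2. $F(\beta)$ and $V$ are integrable, and for each $\varepsilon>0$,
$$\mathbb E\Big[\frac{\mathbf 1\{|F(\beta)|+|V|>\varepsilon n\}}{1+Y}\Big]=o\Big(\frac1{n\,b(n)}\Big).\tag{7}$$
3. $f(T)$ is integrable and $m=q\mu$, where $\mu:=\mathbb EV$.
4. If $F\ge0$ and $G\not\equiv0$, then $\mu>0$.

*Proof.* If $\mathsf C$ does not occur at the root of $t$, the minimal gates of $t$ are those of the root subtrees $t_i$. If $t=\mathsf C[s]$, then $t$ has one minimal gate, while the minimal gates of the $t_i$ are those of $s$. We use this observation in parts 1 and 3.

(1) The observation gives $\varphi_Y(x)=\varphi(\varphi_Y(x))-q\varphi_Y(x)+qx$, that is,
$$\varphi_Y(x)=\frac{qx+\varphi(\varphi_Y(x))}{1+q}.\tag{8}$$
For $x\in[0,1]$ this equation has a unique solution in $[0,1]$, by contraction. Consider the branching process in which an individual is a marked leaf with probability $q/(1+q)$ and otherwise reproduces according to $\xi$. By (8), $Y$ has the law of its number of marked leaves.

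This process is subcritical and its offspring law has a finite $\rho$-th moment. Hence so does its total progeny, by the moment theorem for first passage times [G, Ch. 3, Theorem 3.1]. Thus $\mathbb EY^\rho<\infty$. Differentiating (8) at $1$ gives $\mathbb EY=1$. Finally, (8) can be rewritten as $\psi_Y(u)=\psi(1-\varphi_Y(1-u))/q$, and $1-\varphi_Y(1-u)\sim u$.

(2) By (4), and Lemma 3 with $s=\mathsf C[\bullet]$, for a small enough $\eta>0$,
$$\mathbb P(|\beta|\ge\ell,\ Y\le\eta\ell)\le\xi(0)^{-\eta\ell}\,\mathbb P(|T|\ge\ell,\ N_s(\ell)\le\eta\ell)\le2e^{-c\ell}.$$
Hence $\mathbb E|\beta|^\rho<\infty$. As $|F(\beta)|+|V|\le C|\beta|^\gamma$, integrability follows. Also,
$$\mathbb E\Big[\frac{\mathbf 1\{|\beta|\ge\ell\}}{1+Y}\Big]\le2e^{-c\ell}+\frac{\mathbb P(Y>\eta\ell)}{\eta\ell}=o(\ell^{-\rho-1}).$$
So the left side of (7) is $o(n^{-(\rho+1)/\gamma})$.

If $\gamma\ge2$, this exponent is $3/2$, and $b(n)\asymp\sqrt n$. If $\gamma\le2$, it is $1+1/\gamma$. In that case $\psi(u)\le\sum_k\xi(k)\min(ku,k^2u^2)\le Cu^\gamma$, so $b(n)=O(n^{1/\gamma})$. Either way (7) holds.

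(3) Let $J(t)=\sum_jG(s_j)$, in the notation of (5). By the observation, $J(t)-\sum_iJ(t_i)$ vanishes unless $t=\mathsf C[s]$ for some $s$. In that case it equals $G(s)-J(s)=G(\beta(s))$. Therefore
$$f(t)=F(\beta(t))-\sum_iF(\beta(t_i))+\sum_s\mathbf 1\{t=\mathsf C[s]\}\,G(\beta(s)).$$
At $t=T$ all three terms are integrable. The expectations of the first two cancel because $\xi$ has mean $1$. The third has expectation $q\mu$.

(4) The integer-valued function $G$ is bounded below, so it attains its minimum at some tree $s_*$. Filling every gate of $\beta$ with $s_*$ shows that $V+(Y-1)G(s_*)\ge0$. This variable has mean $\mu$. If $\mu=0$, it vanishes on every block. Then (5) and induction on size show that $G$ is constant, so $G\equiv G(\bullet)=0$. ∎

## 3. A renewal theorem

Let $\beta_1,\beta_2,\dots$ be independent copies of $\beta$, with associated pairs $(Y_i,V_i)$. Put
$$S_k=\sum_{i\le k}(Y_i-1),\qquad\Phi_k=\sum_{i\le k}V_i,\qquad a(L)=b(L/q).$$
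By Lemma 4(1), $S_k/a(k)\Rightarrow Z$. Besides Lemma 4(1), this section uses only three facts: $V$ is integrable with mean $\mu>0$; the values of $V$ have gcd $d$; and $\mathbb P(Y=V=0)>0$. The last holds because $\bullet$ is a block.

**Lemma 5.** Let $h$ be smooth with compact support in $(0,\infty)$. As $L\to\infty$, uniformly in $x\in\mathbb Z$ and $z\in d\mathbb Z$,
$$a(L)\sum_kh(k/L)\,\mathbb P(S_k=x,\Phi_k=z)=\frac d\mu\,h(\tau)\,g_\tau\Big(\frac x{a(L)}\Big)+o(1),\qquad\tau=\frac z{\mu L}.$$
The main term is read as $0$ when $\tau\le0$.

*Proof.* Dividing $V$ by $d$, we may assume $d=1$. For real $s,t$, let $\chi(s,t)=\mathbb Ee^{is(Y-1)+itV}$. The support of $(Y-1,V)$ contains $(-1,0)$ and generates the group $\mathbb Z^2$. Hence $\chi\ne1$ on $[-\pi,\pi]^2\setminus\{0\}$.

Write $\mathbb Ee^{isZ}=e^{-\kappa(s)}$, so that $\operatorname{Re}\kappa(\pm1)>0$. The convergence of $S_k/a(k)$ gives $L(1-\chi(s/a(L),0))\to\kappa(s)$. Taking $s=\pm1$ shows that $1-\chi(u,0)\sim\kappa(\operatorname{sgn}u)\psi(|u|)/q$ as $u\to0$. By dominated convergence, as $(s,t)\to0$,
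$$\chi(s,t)-\chi(s,0)=\mathbb E\big[e^{is(Y-1)}(e^{itV}-1)\big]=i\mu t+o(|t|).$$
Thus
$$1-\chi(s,t)=\kappa(\operatorname{sgn}s)\,\psi(|s|)/q-i\mu t+o\big(\psi(|s|)+|t|\big).$$
Since $\operatorname{Re}\kappa(\pm1)>0$, we get $|1-\chi(s,t)|\ge c\,(\psi(|s|/\pi)+|t|)$ near the origin. By compactness the same bound holds on all of $[-\pi,\pi]^2$.

Put $\chi_L(s,t)=\chi(s/a(L),t/L)$, on the rectangle $|s|\le\pi a(L)$, $|t|\le\pi L$. For large $L$ we have $L\psi(1/a(L))=q$. Using also the convexity of $\psi$, we obtain
$$L(1-\chi_L(s,t))\to\kappa(s)-i\mu t,\qquad 1+L|1-\chi_L(s,t)|\ge c\,(1+|s|+|t|).\tag{9}$$

Let $R_L(\zeta)=L^{-1}\sum_kh(k/L)\zeta^k$. The polynomial $(1-\zeta)^3R_L(\zeta)$ has $O(L)$ nonzero coefficients, each $O(L^{-4})$. Hence
$$|R_L(\zeta)|\le C(1+L|1-\zeta|)^{-3}\qquad(|\zeta|\le1).$$
By Fourier inversion, the left side in the lemma equals
$$\frac1{4\pi^2}\iint e^{-isx/a(L)-itz/L}\,R_L(\chi_L(s,t))\,ds\,dt,$$
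where the integral is over the rectangle. By (9), $R_L(\chi_L(s,t))$ is dominated by the integrable function $C(1+|s|+|t|)^{-3}$, and it converges pointwise to
$$\int_0^\infty h(\tau)\,e^{-\tau\kappa(s)+i\mu t\tau}\,d\tau.$$
So, extended by $0$ outside the rectangle, it converges in $L^1(\mathbb R^2)$. The limit is the Fourier transform of the continuous integrable function $(u,v)\mapsto\mu^{-1}h(v/\mu)g_{v/\mu}(u)$. The inverse transforms therefore converge uniformly. ∎

Taking $h\ge\mathbf 1_{[1/2,2]}$, we get, for all $L\ge1$ and all $x,z$,
$$\sum_{L/2\le k\le2L}\mathbb P(S_k=x,\Phi_k=z)\le\frac C{a(L)}.\tag{10}$$

From now on $L$ denotes a power of $2$. For $2\le L\le k<2L$, cut $(\beta_1,\dots,\beta_k)$ deterministically into at most four consecutive *pieces*, each of length at most $L/2$.

**Lemma 6.** For any set $\mathcal E$ of finite sequences of blocks,
$$\sum_{L\le k<2L}\mathbb P(\text{some piece is in }\mathcal E,\ S_k=x,\ \Phi_k=z)\le\frac C{a(L)}\,\mathbb P\big(\exists\,i\le L/2:(\beta_1,\dots,\beta_i)\in\mathcal E\big).\tag{11}$$
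Moreover, for all $y\ge0$, all $z$ and all $L\geq 1$,
$$\sum_{L\le k<2L}\mathbb P(S_k=-y,\Phi_k=z)\le\frac C{a(L)}\,e^{-y/(4a(L))},\tag{12}$$
$$U(y,z):=\sum_{k\ge0}\mathbb P(S_k=-y,\Phi_k=z)\le\frac C{1+y}.\tag{13}$$

*Proof.* For (11), take a union bound over the pieces and use exchangeability to move the relevant piece to the front. Condition on $\beta_1,\dots,\beta_{L/2}$, and apply (10) to the remaining $k-L/2$ steps.

The bound (12) is trivial for $L=1$. For $L\ge2$, if $S_k=-y$ then some piece contributes at most $-y/4$ to $S_k$. With $\lambda=1/a(L)$, Doob's inequality gives
$$\mathbb P\Big(\min_{i\le L}S_i\le-y/4\Big)\le e^{-\lambda y/4}\,\mathbb Ee^{-\lambda S_L}=e^{-\lambda y/4}\big(1+e^\lambda\psi_Y(1-e^{-\lambda})\big)^L\le Ce^{-\lambda y/4}.$$
Now use (11). Summing (12) over $L$ gives (13), because $a(2L)/a(L)\to2^{1/\alpha}>1$. ∎

## 4. Proof of Theorem 1(a)

Put $K=n/\mu$ and $p_n=1/(K\,a(K))$. Since $m=q\mu$, we have $p_n=\mu/(n\,b(n/m))$.

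Let $E$ be a set of $k$-tuples of blocks that is invariant under cyclic shifts, with $k\ge1$. By (6) and the cycle lemma [P, Lemma 6.1], with $y=Y(B_0)$,
$$\begin{aligned}&\mathbb P\big(\mathcal K=k,\ F(T)=n,\ (B_1,\dots,B_k)\in E\ \big|\ B_0\big)\\&\qquad=\frac yk\,\mathbb P\big(S_k=-y,\ \Phi_k=n-F(B_0),\ (\beta_1,\dots,\beta_k)\in E\big).\end{aligned}\tag{14}$$
On the right, $B_0$ is held fixed.

**Proposition 7.** For a set $\mathcal A$ of blocks, let $w_{\mathcal A}(n)=\mathbb E[Y;\ \beta\in\mathcal A,\ F(\beta)\equiv n\bmod d]$. Then
$$\mathbb P(F(T)=n,\ B_0\in\mathcal A)=\Big(\frac d\mu\,g_1(0)\,w_{\mathcal A}(n)+o(1)\Big)p_n.\tag{15}$$
Along $n$ with $w_{\mathcal A}(n)>0$, the following hold conditionally on this event. The block $B_0$ is tight, $\mathcal K/K\to1$ in probability, and for every $\pi$-integrable function $\Lambda$,
$$\frac1n\max_{i\le\mathcal K}\Big|\sum_{l=1}^i\big(\Lambda(B_l)-\mathbb E\Lambda(\beta)\big)\Big|\to0\quad\text{in probability}.\tag{16}$$

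*Proof.* **Main term.** Let $\omega:(0,\infty)\to[0,1]$ be smooth and compactly supported, with $\omega(1)=1$. Apply (14), and Lemma 5 at scale $K$ with $h(\tau)=\omega(\tau)/\tau$. For each fixed value of $B_0$,
$$p_n^{-1}\,\mathbb E\big[\omega(\mathcal K/K);\ F(T)=n\ \big|\ B_0\big]=\frac d\mu\,g_1(0)\,Y(B_0)\,\mathbf 1\{F(B_0)\equiv n \bmod d\}+o(1).$$
The left side is at most $CY(B_0)$. By dominated convergence,
$$\mathbb E\big[\omega(\mathcal K/K);\ F(T)=n,\ B_0\in\mathcal A\big]=\Big(\frac d\mu\,g_1(0)\,w_{\mathcal A}(n)+o(1)\Big)p_n.\tag{17}$$

**Many blocks.** Let $0<\varepsilon<1/2$. By (14) and (10),
$$\mathbb P(F(T)=n,\ \mathcal K\ge K/\varepsilon)\le C\sum_{L\ge K/(2\varepsilon)}\frac1{L\,a(L)}\le C\varepsilon p_n.$$

**Few blocks.** We split the event $\{F(T)=n,\ \mathcal K\le\varepsilon K\}$ into three cases.

*Case 1: $|F(B_0)|>n/2$.* We have $y/k\le1$ whenever $S_k=-y$. So (14) and (13) give $\mathbb P(F(T)=n\mid B_0)\le C/(1+Y(B_0))$, a bound that is trivial when $Y(B_0)=0$. By (7), this case contributes $o(p_n)$.

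In the other two cases, $z:=n-F(B_0)\ge n/2$ and $y:=Y(B_0)\ge1$.

*Case 2: $G(B_i)>n/24$ for some $i\ge1$.* In (14), a union bound over $i$ cancels the factor $1/k$. Given $B_0$, the contribution is at most
$$y\,\mathbb E\big[\mathbf 1\{V>n/24\}\,U(y+Y-1,\,z-V)\big]\le Cy\,\mathbb E\Big[\frac{\mathbf 1\{V>n/24\}}{1+Y}\Big].$$
By (7) and $\mathbb EY=1$, this case contributes $o(p_n)$.

*Case 3: $G(B_i)\le n/24$ for all $i\ge1$.* Then $k\geq 2$ in (14), and some piece has $V$-sum at least $n/8$ with all terms at most $n/24$. For independent $[0,1]$-valued variables whose sum has mean $M$, Chernoff's bound gives $\mathbb P(\text{sum}\ge3)\le(eM/3)^3$. Hence
$$\mathbb P\Big(\sum_{i\le L/2}V_i^+\mathbf 1\{V_i\le n/24\}\ge n/8\Big)\le C(L/n)^3.$$
By (11), (14) and $a(K)\le(K/L)\,a(L)$, this case contributes at most
$$C\sum_{L\le\varepsilon K}\frac{(L/n)^3}{L\,a(L)}\le C\varepsilon p_n.$$

Take $\omega=1$ on $[\varepsilon,1/\varepsilon]$ in (17), and let $\varepsilon\downarrow0$. This proves (15).

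**The conditional statements.** Comparing (15) with (17), for $\omega$ supported near $1$, gives $\mathcal K/K\to1$. Applying (15) to $\mathcal A$ with a large finite set removed gives tightness of $B_0$.

For (16), fix $\eta>0$. Let $E$ be the event that the sum of $\Lambda-\mathbb E\Lambda(\beta)$ over some cyclic interval exceeds $\eta n$ in absolute value. This event is cyclically invariant. A cyclic interval meets the pieces in at most five ordinary intervals. So on $E$, some piece contains an interval whose sum exceeds $\eta n/5$ in absolute value.

For $L\le2K$, the corresponding probability on the right of (11) tends to $0$, by the strong law of large numbers. By (14), the event $E\cap\{F(T)=n,\ K/2\le\mathcal K\le2K\}$ therefore has probability $o(p_n)$. This gives (16). ∎

The size $|t|$ also splits at $\mathsf C$, so Proposition 7 applies to it. We mark its quantities with primes: $G'(s)=|s|-1$, $m'=1$ and $\mu'=1/q$. Every tree has size congruent to $1$ modulo $d'$.

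Apply (15) to the size, first with $\mathcal A=\{\beta:F(\beta)\equiv r\bmod d\}$ and then with all blocks. Taking the ratio gives
$$\mathbb P(F(T_N)\equiv r\bmod d)\to w(r)=\mathbb E[Y;\ F(\beta)\equiv r\bmod d].$$
Now (15) for $F$, with $\mathcal A$ the set of all blocks, is Theorem 1(a). ∎

## 5. Proof of Theorem 1(b)

We may fix the residue of $n$ modulo $d$. Note that $N/\mu'=qN\sim K$. Since $|T|=|B_0|+\sum_{i=1}^{\mathcal K}G'(B_i)$, Proposition 7 with $\Lambda=G'$ gives $|T_n^F|/N\to1$.

Let $\mathbb P_n$ and $\mathbb P_n'$ be the laws of $T_n^F$ and $T_N^*$. By (15), the two conditioning events satisfy
$$\begin{aligned}\mathbb P(F(T)=n)&\sim\frac d\mu\,g_1(0)\,w(n)\,p_n,\\ \mathbb P(|T|=N,\ F(T)\equiv n \bmod d)&\sim\frac{d'}{\mu'}\,g_1(0)\,w(n)\,p_n.\end{aligned}\tag{18}$$

Fix $\delta\in(0,1)$ and put $j=\lfloor(1-\delta)K\rfloor$. On $\{\mathcal K>j\}$, let $\mathbf B=(B_0,\dots,B_j)$; otherwise give $\mathbf B$ a cemetery value. On $\{\mathcal K>j\}$ define
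$$y=1+\sum_{i=0}^j(Y(B_i)-1),\qquad u=\frac y{a(K)},$$
$$z=n-F(B_0)-\sum_{i=1}^jG(B_i),\qquad z'=N-|B_0|-\sum_{i=1}^jG'(B_i).$$
Given $\mathbf B$, the rest of $T$ consists of $y\ge1$ independent copies of $T$. By the cycle lemma,
$$\mathbb P(F(T)=n\mid\mathbf B)=Q_y(z):=\sum_{k\ge1}\frac yk\,\mathbb P(S_k=-y,\Phi_k=z).$$
Similarly, $\mathbb P(|T|=N\mid\mathbf B)=Q_y'(z')$.

**Step 1: typical values under $\mathbb P_n'$.** We have $z\in d\mathbb Z$ and $z'\in d'\mathbb Z$. Apply Proposition 7 to the size, with $\Lambda=G$ and with $\Lambda=G'$. It shows that $(\mathcal K-j)/K$, $z/(\mu K)$ and $z'/(\mu'K)$ all tend to $\delta$ in probability.

We claim that $u$ is tight in $(0,\infty)$. By (12) for the size, with constants depending on $\delta$,
$$\mathbb P\big(|T|=N,\ \delta K/2\le\mathcal K-j\le2\delta K\ \big|\ \mathbf B\big)\le CK^{-1}ue^{-cu}.$$
Summing (15) for the size gives $\mathbb P(\mathcal K>j)\le\mathbb P(|T|>j)\le C/a(K)$. Together with (18), these bounds give
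$$\limsup_n\mathbb P_n'\big(u\notin[\eta,1/\eta]\big)\le C\sup_{x>0,\ x\notin[\eta,1/\eta]}xe^{-cx}.$$
The right side tends to $0$ as $\eta\downarrow0$, which proves the claim.

**Step 2: the likelihood ratio.** Suppose that $u$ stays in a compact subset of $(0,\infty)$, that $z\in d\mathbb Z$, and that $z/(\mu K)\to\delta$. We claim that
$$K\,Q_y(z)=\frac d\mu\cdot\frac u\delta\,g_\delta(-u)+o(1).\tag{19}$$
Insert in the sum defining $Q_y(z)$ a smooth cutoff $\omega(k/K)$ equal to $1$ on $[\varepsilon,1/\varepsilon]$, where $\varepsilon<\delta$. For the truncated sum, Lemma 5 gives exactly (19).

By (12), the omitted terms sum to at most
$$C\sum_{L\le\varepsilon K\ \text{or}\ L\ge K/(2\varepsilon)}L^{-1}u_Le^{-u_L/4},\qquad u_L=\frac y{a(L)}.$$
The large values of $L$ contribute at most $C\varepsilon/K$. For $L\le K$, Potter's bounds give $u_L\ge c(K/L)^{1/3}$, so $u_Le^{-u_L/4}\le C(L/K)^2$. Hence the small values of $L$ also contribute at most $C\varepsilon/K$. Letting $\varepsilon\downarrow0$ proves (19).

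The same formula holds for $Q_y'(z')$, with $d'/\mu'$ in place of $d/\mu$. Since $g_\delta>0$, Step 1 and (18) show that the likelihood ratio of $\mathbf B$,
$$\frac{Q_y(z)}{Q'_y(z')}\cdot\frac{\mathbb P(|T|=N,\ F(T)\equiv n\bmod d)}{\mathbb P(F(T)=n)},$$
tends to $1$ in $\mathbb P_n'$-probability. The total variation distance between the two laws of $\mathbf B$ is the $\mathbb P'_n$-expectation of $(1-\text{ratio})^+$, so it tends to $0$.

**Step 3: from blocks to vertices.** The sequence $\mathbf B$ determines the depth-first degree sequence before the $(j+1)$-th gate. It therefore determines $W$ and $H$ up to that point. Take $\delta=(1-\theta)\xi(0)/5$.

Since $p_n$ decays only polynomially, Lemma 3 applies under $\mathbb P_n'$. With high probability, the last $N-\lfloor\theta N\rfloor$ vertices thus contain at least $(1-\theta)q\xi(0)N/2$ fringe copies of $\mathsf C[\bullet]$, and so at least that many gates. This exceeds $\mathcal K-j=(\delta+o(1))qN$. So with high probability the $(j+1)$-th gate comes after the first $\lfloor\theta N\rfloor$ vertices. Together with Step 2, this proves the assertion about the first $\lfloor\theta N\rfloor$ terms.

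**Step 4: the last terms.** Let $\tilde t$ be the mirror image of $t$. The parameter $t\mapsto F(\tilde t)$ satisfies our hypotheses with the same $m$, $d$ and $w$. Fix $\theta'\in(\theta,1)$. By Step 3, we can couple $T_n^F$ and $T_N^*$ so that, with high probability, their mirror images have the same first $\lfloor\theta'N\rfloor$ degrees.

Explore $\tilde t$ in depth-first order, and call a vertex *finished* once its whole subtree has been read. Vertices are finished in the reverse of the depth-first order of $t$. At any time, the vertices that have been read but are unfinished lie on a single ancestral line.

By (1) and $w(n)>0$, the height of $T_N^*$ is $o(N)$ in probability. So with high probability the common degrees determine the degrees and heights of the last $\lfloor\theta N\rfloor$ vertices of both trees. They also determine $W$ there, because $W_i=-1-\sum_{l\ge i}(\deg v_l-1)$. ∎

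## 6. Proof of Theorem 1(c) and (d)

We first check that (1) holds for $T_N^*$. Again fix the residue $r$ of $n$. Choose a block $\beta$ with $F(\beta)\equiv r\bmod d$, one of its gates, and trees $s_l$ to fill its other gates. These choices define a context $\mathsf D$. By (4), and by (15) for the size,
$$\begin{aligned}\mathbb P(T_N=\mathsf D[s]\text{ for some }s)&=\pi(\beta)\prod_l\mathbb P(T=s_l)\cdot\frac{\mathbb P(|T|=N+1-|\mathsf D[\bullet]|)}{\mathbb P(|T|=N)}\\&\to\pi(\beta)\prod_l\mathbb P(T=s_l).\end{aligned}$$
These limits sum to $w(r)$ over all choices, and any finite collection of these events is disjoint for large $N$. So, outside an event of arbitrarily small probability, $T_N^*=\mathsf D[s]$ for one of finitely many contexts $\mathsf D$. Given $\mathsf D$, the tree $s$ has the law of $T_{N+1-|\mathsf D[\bullet]|}$. A fixed context changes times, heights and values of $W$ by $O(1)$. Hence (1) holds for $T_N^*$.

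**Proof of (c).** Let $\theta\in(1/2,1)$. By (b), we can couple $T_n^F$ and $T_N^*$ so that, with high probability, their first $\lfloor\theta N\rfloor$ values of $(W,H)$ agree. With high probability, the remaining vertices of each tree are among its last $\lfloor2(1-\theta)N\rfloor$.

By the last assertion of (b), the maxima of $W$ and $H$ over these last vertices have asymptotically the same law in both trees. In $T_N^*$ the rescaled maxima tend to $0$ in probability as $n\to\infty$ and then $\theta\uparrow1$, because $X^{\rm exc}$ and $H^{\rm exc}$ tend to $0$ at time $1$. So the uniform distance between $\mathcal C_N(T_n^F)$ and $\mathcal C_N(T_N^*)$ tends to $0$ in the same double limit. This proves (c).

**Proof of (d).** Let $\nu_n$ be a probability measure on the vertices of $T_n^F$, and let $\lambda_n$ be its image under $v_i\mapsto i/N$. It suffices to show that $\lambda_n$ converges in probability to Lebesgue measure on $[0,1]$. Indeed, the graph distance between $v_i$ and $v_j$ differs by at most $2$ from $H_i+H_j-2\min_{i\le l\le j}H_l$. Use Skorokhod's representation in (c), and pair $v_i$ with the point of $\mathcal T_\alpha$ coded by $u$ whenever $|i/N-u|\le\varepsilon$. For small $\varepsilon$ and large $n$, this correspondence has small distortion, pairs the roots, and carries almost all the mass of some coupling of the two measures. This gives GHP convergence.

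For the uniform measure, the convergence of $\lambda_n$ follows from $|T_n^F|/N\to1$.

For the toll measure, fix $0\le u<u'<1$ and a finite set $\mathcal S$ of trees. By Lemma 3, part (a) and $f\ge0$,
$$\lambda_n([u,u'))\ge\frac{u'-u}{m}\sum_{s\in\mathcal S}f(s)\,\mathbb P(T=s)-o(1)$$
in probability. The sum increases to $m$ as $\mathcal S$ exhausts all trees. Since $\lambda_n$ has total mass $1$, these lower bounds force convergence to Lebesgue measure. ∎

## 7. Proof of Theorem 2

**(i)** Let $e(t)$ be the indicator that $t$ has height at least $\sqrt{|t|}$. Choose $f(t)\in\{1,2\}$ congruent to $e(t)-\sum_ie(t_i)$ modulo $2$. Then $F(t)\equiv e(t)\bmod2$ and $|t|\le F(t)\le2|t|$.

By (1), $F(T_N)$ is odd with probability bounded away from $0$, so infinitely many odd values of $n$ occur. For such $n$, the height of $T_n^F$ is always at least $\sqrt{n/2}$. But the height of the Brownian tree is smaller than any given positive number with positive probability.

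**(ii)** Choose $r$ with $\max(\gamma,\rho')<r<3\gamma/2-1$. Set $\xi(k)=c_0k^{-r}$ for $k=2,4,8,\dots$, with $c_0$ small. Put the remaining mass on $0$ and $1$ so that the mean is $1$. The moments of orders $\gamma$ and $\rho'$ are then finite, so $0<m<\infty$. The two-vertex tree has $G=1$, so $d=1$.

In this proof, let $S$ and $\Phi$ be the walks built from single vertices: the $Y_i$ have law $\xi$, and $V_i=\lfloor Y_i^\gamma\rfloor$. Section 3 applies to them with $q=1$.

Let $\Delta$ be a large power of $2$, and let $\Delta^2\le k\le2\Delta^2$. The local central limit theorem gives $\mathbb P(S_k=-\Delta)\ge c/\Delta$. If $\Phi_k>M\Delta^2$, then one half of the steps has $V$-sum above $M\Delta^2/2$. Markov's inequality for that half and the local limit theorem for the other give
$$\mathbb P(S_k=-\Delta,\ \Phi_k>M\Delta^2)\le\frac C{M\Delta}.$$
So for a fixed large $M$,
$$\mathbb P(S_k=-\Delta,\ \Phi_k\le M\Delta^2)\ge c/\Delta.$$
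Since $\gamma>2$, on this event none of the $k$ degrees equals $\Delta$.

Insert one vertex of degree $\Delta$. Its $k+1$ possible positions cancel the factor $1/(k+1)$ in the cycle lemma. Summing over $k$ gives
$$\mathbb P\big(0\le F(T)-\lfloor\Delta^\gamma\rfloor\le M\Delta^2\big)\ge c\,\Delta\,\xi(\Delta).$$
By the pigeonhole principle, some $n\sim\Delta^\gamma$ satisfies
$$\mathbb P(F(T)=n)\ge c\,\Delta^{-r-1}\ge c\,n^{-3/2+3\eta},\tag{20}$$
where $3\eta:=3/2-(r+1)/\gamma>0$.

On the other hand, the cycle lemma and (10) give
$$\mathbb P(F(T)=n,\ |T|\ge n^{1-\eta})\le Cn^{-3/2+3\eta/2}.$$
For finite variance, $\mathbb P(\operatorname{height}(T_k)\ge x)\le Ce^{-cx^2/k}$ for all $k$ and $x\ge0$ [ADJ]. Hence, for each $\varepsilon>0$,
$$\mathbb P\big(|T|<n^{1-\eta},\ \operatorname{height}(T)\ge\varepsilon\sqrt n\big)\le Ce^{-c\varepsilon^2n^\eta}.$$
Both bounds are negligible compared with (20). Along these values of $n$, the height of $T_n^F$ is therefore $o(\sqrt n)$ in probability. ∎
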